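\documentclass[english]{article}

\usepackage{babel}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{latexsym}

\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\PN}[1]{{\mathbb P}_{#1}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\KC}{{\mathbb C}}
\newcommand{\KR}{{\mathbb R}}

\numberwithin{equation}{section}
\newtheorem{lemma1}[equation]{}
\newenvironment{abs}{\begin{lemma1}\rm}{\end{lemma1}}
\newenvironment{theorem}{\begin{lemma1}{\bf Theorem.}}{\end{lemma1}}
\newenvironment{theorem2}[1]{\begin{lemma1}{\bf Theorem [#1].}}{\end{lemma1}}
\newenvironment{proposition}{\begin{lemma1}{\bf Proposition.}}{\end{lemma1}}
\newenvironment{corollary}{\begin{lemma1}{\bf Corollary.}}{\end{lemma1}}
\newenvironment{proof}{\noindent {\em Proof}.}{\hfill $\Box$\par\medskip}
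\newenvironment{proof2}[1]{\noindent {\em Proof of #1}.}{\hfill $\Box$\par\medskip}

\begin{document}

\title{Split jet sequences revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

A holomorphic affine connection on a vector bundle $E$ over a complex manifold $X$ is a splitting of the sequence
 \[0 \lra S^k\Omega_X^1\otimes E \lra J_k(E) \lra J_{k-1}(E) \lra 0\]
for $k=1$. Jahnke and Radloff found that for $k>1$ a splitting also restricts the geometry of $X$. This note gives a simpler proof of their result (\cite{JR}):

\vspace{0.2cm}

\noindent {\bf Theorem.} {\em Suppose that the $k$--th jet sequence of a rank $r$ vector bundle $E$ on an $n$--dimensional compact K\"ahler manifold $X$ splits, where $k>1$. Then there is a holomorphic normal projective connection on $X$ and a holomorphic affine connection on $J_{k-1}(E)$. In addition:
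 \begin{enumerate}
  \item Suppose that $X$ contains a rational curve, or that $X$ is projective and $\det E^*$ is not nef. Then $X \simeq \PN{n}$ and $E \simeq \O_{\PN{n}}(k-1)^{\oplus r}$.
  \item Suppose that $\det E^* \equiv 0$. Then $X$ is a finite \'etale quotient of a torus, and $E$ has a holomorphic affine connection.
  \item Suppose that $\det E^*$ is ample. Then the universal cover of $X$ is the unit ball.
 \end{enumerate}}

\vspace{0.2cm}

The main simplification is in case 1. The original proof shows that $T_X$ is ample on all rational curves, deduces that $X$ is projective, and invokes Mori's characterization of $\PN{n}$. Here a count of degrees on one rational curve shows that the projective connection is flat. We then move this curve in the universal cover by projective vector fields which fix one of its points. Its area stays constant, so it stays in a bounded set. But it sweeps out a dense set. So the universal cover is compact, and it must be $\PN{n}$. This needs no projectivity criterion, no deformation theory and no moduli space of curves.

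The other parts are proved directly as well. The projective connection comes from evaluating the splitting on sections $u^{k-1}s$, where $u$ is a function vanishing at the given point. This replaces the computation with transition matrices of $J_k(E)$. In cases 2 and 3 one integration by parts replaces the classification theorems of Inoue, Kobayashi and Ochiai.

Two deep existence theorems remain, for rational curves and for K\"ahler--Einstein metrics. The original proof depends on both. They enter only in the last paragraph of this note.


\section{Connections and projective structures}

This section fixes definitions and states the results we quote. Throughout, $X$ is a connected compact K\"ahler manifold of dimension $n$; see \ref{notation} for further conventions.

\begin{abs} \label{atiyah}
{\bf The Atiyah class.} (\cite{Ati}). Choose holomorphic connections $D^\alpha$ on a vector bundle $E$ over the sets $U_\alpha$ of an open cover. The class of the cocycle $D^\beta - D^\alpha$ in $H^1(X, \Omega_X^1\otimes\End(E))$ vanishes exactly when $E$ has a holomorphic (affine) connection. We write $a(E)$ for this class, scaled by the universal constant which makes $\tr a(E) = c_1(E)$. For a line bundle $L$ one has $a(E\otimes L) = a(E) + c_1(L)\otimes\id_E$.

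On a curve every holomorphic connection is flat. Hence a bundle on $\PN{1}$ with a holomorphic connection is trivial.
\end{abs}

\begin{abs} \label{pc}
{\bf Projective connections.} For $\theta\in\Omega^1_X$ and $\psi\in S^2\Omega_X^1\otimes T_X$ define $\iota\theta \in S^2\Omega_X^1\otimes T_X$ and $\dv\psi\in\Omega_X^1$ by
 \[(\iota\theta)(\xi,\zeta) = \theta(\xi)\zeta + \theta(\zeta)\xi, \qquad (\dv\psi)(\xi) = \tr\,\psi(\xi,\cdot\,).\]
Then $\dv\iota\theta = (n+1)\theta$. Two torsion free connections on $T_X$ differ by a section of $S^2\Omega_X^1\otimes T_X$, so we may regard $a(T_X)$ as a class in $H^1(X, S^2\Omega_X^1\otimes T_X)$, with $\dv a(T_X) = c_1(T_X)$.

A {\em holomorphic (normal) projective connection} is a family of torsion free holomorphic connections on the $T_X|_{U_\alpha}$ whose differences have the form $\iota\theta_{\alpha\beta}$. One exists if and only if $a(T_X) = \iota c$ for some $c\in H^1(X,\Omega_X^1)$. Applying $\dv$ forces $c = c_1(T_X)/(n+1)$, which gives the definition used in \cite{JR}.

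A {\em projective structure} is an atlas with values in $\PN{n}$ whose coordinate changes are projective transformations. Analytic continuation of one chart gives a local biholomorphism from the universal cover of $X$ to $\PN{n}$, the {\em developing map}. The classical local criterion for a projective connection to come from such an atlas is a consequence of the Frobenius theorem (\cite{Weyl}, \cite[Ch.~III]{Eis}; see \cite{Gun} for the holomorphic setting):
\end{abs}

\begin{theorem2}{Liouville, Weyl} \label{weyl}
A holomorphic projective connection has a curvature tensor, which is a global holomorphic section of $(\Omega_X^1)^{\otimes 3}\otimes T_X$ if $n\ge3$ (Weyl) and of $(\Omega_X^1)^{\otimes 3}$ if $n=2$ (Liouville). If this tensor vanishes, then $X$ has a projective structure.
\end{theorem2}

The two existence theorems are the following (\cite{Mo82}, see also \cite[Theorem~1.13]{KM}; and \cite{Aub}, \cite{Yau}).

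\begin{theorem2}{Mori} \label{mori}
A projective manifold whose canonical bundle is not nef contains a rational curve.
\end{theorem2}

\begin{theorem2}{Aubin, Yau} \label{yau}
If $c_1(K_X)$ is zero (resp. a K\"ahler class), then $X$ has a K\"ahler metric $g$ with $\mathrm{Ric}(g) = \lambda g$, where $\lambda=0$ (resp. $\lambda<0$).
\end{theorem2}

\begin{abs} \label{earlier}
{\bf Earlier work.} Theorem~\ref{classes}, Corollary~\ref{proj} and Proposition~\ref{rat} below are results of {\em Splitting jet sequences}, \cite{JR}. From their proofs we keep three ideas: the connection on $J_{k-1}(E)$, its triviality on rational curves, and the use of an equivariant left inverse.

In {\em On manifolds with holomorphic normal projective connections}, \cite{JR2}, Jahnke and Radloff prove that $\PN{n}$ is the only compact K\"ahler manifold with a projective connection and a rational curve, again through Mori's characterization \cite{Mo79}. For projective $X$ see also \cite[Proposition~13]{BD}. In {\em Holomorphic Cartan geometries and rational curves}, \cite{BM}, Biswas and McKay obtain a far more general result, using deformations of chains of rational curves and compact components of the Douady space. The idea that curvature vanishes to infinite order along a rational curve is in their paper, building on Hwang and Mok \cite{HM}. Bounding compact cycles in the universal cover by their volume is also a known device; compare \cite{Cam}. We have not seen its combination with flows in step 3.) of Proposition~\ref{rat} elsewhere.

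Proposition~\ref{KE} is due to Kobayashi and Ochiai \cite{KO}, and to Inoue, Kobayashi and Ochiai \cite{IKO} in the affine case. We derive it from the standard fact that the curvature of an Einstein metric is harmonic.
\end{abs}

\begin{abs} \label{notation}
{\bf Notation and conventions.} Bundles and splittings are holomorphic. Elements of $S^k\Omega^1_X$ are viewed as homogeneous polynomials on $T_X$, and quadratic polynomials $\psi(\xi,\xi)$ are identified with symmetric forms $\psi(\xi,\zeta)$. A rational curve is a nonconstant holomorphic map from $\PN{1}$. Every bundle on $\PN{1}$ is a sum of line bundles; we call it {\em negative} if they all have negative degree. A line bundle $L$ is nef if its degree on every curve is nonnegative. As usual on K\"ahler manifolds, $L\equiv0$ means $c_1(L)=0$ in $H^1(X,\Omega_X^1)\subset H^2(X,\KC)$.
\end{abs}


\section{Split jet sequences}

A splitting ties the Atiyah class of $X$ to that of $E$. We extend $\iota$ and $\dv$ to tensors with values in $\End(E)$.

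\begin{theorem} \label{classes}
Suppose that the $k$--th jet sequence of $E$ splits, $k>1$. Then
\begin{enumerate}
 \item $J_{k-1}(E)$ has a holomorphic connection,
 \item $(k-1)\,a(T_X)\otimes\id_E = \iota\, a(E)$ in $H^1(X, S^2\Omega_X^1\otimes T_X\otimes\End(E))$.
\end{enumerate}
\end{theorem}

\begin{proof}
1.) Compose the splitting $J_{k-1}(E)\to J_k(E)$ with the bundle map $J_k(E)\to J_1(J_{k-1}(E))$, $j_ks\mapsto j_1(j_{k-1}s)$. The result splits the first jet sequence of $J_{k-1}(E)$.

\vspace{0.2cm}

\noindent 2.) Cover $X$ by charts $U_\alpha$ with frames of $E$. Let $\nabla^\alpha$ and $D^\alpha$ be the resulting trivial connections on $T_X$ and $E$, and put $\Gamma_{\alpha\beta} = \nabla^\beta-\nabla^\alpha$ and $A_{\alpha\beta} = D^\beta-D^\alpha$.

The splitting gives a retraction $\rho: J_k(E)\to S^k\Omega_X^1\otimes E$. Over $U_\alpha$, the degree $k$ term of the Taylor series gives a second retraction $\rho_\alpha$. The difference $\rho_\alpha-\rho$ descends to $J_{k-1}(E)$, so we can restrict it to the subbundle $S^{k-1}\Omega_X^1\otimes E$ and set
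 \[B_\alpha(\xi,\eta)\,e = \big((\rho_\alpha-\rho)(\eta^{k-1}\otimes e)\big)(\xi)\]
for a vector $\xi$, a covector $\eta$ and $e\in E$, all at a point $x\in U_\alpha$. This is an $\End(E)$--valued polynomial of bidegree $(k,k-1)$ in $(\xi,\eta)$, holomorphic in $x$.

Choose a local function $u$ with $u(x)=0$, $du_x=\eta$, and a local section $s$ with $s(x)=e$. The $(k-1)$--jet of $u^{k-1}s$ at $x$ is $\eta^{k-1}\otimes e$. On the line $x+t\xi$ of the chart $U_\alpha$ we have
 \[u = t\,\eta(\xi) + \tfrac{t^2}{2}(\nabla^\alpha du)(\xi,\xi) + O(t^3), \qquad s = e + t\,D^\alpha_\xi s + O(t^2).\]
Reading off the coefficient of $t^k$ in $u^{k-1}s$ gives
 \[\rho_\alpha\big(j_k(u^{k-1}s)\big)(\xi) = \eta(\xi)^{k-2}\Big(\eta(\xi)\,D^\alpha_\xi s + \tfrac{k-1}{2}\,(\nabla^\alpha du)(\xi,\xi)\,e\Big).\]
Subtract this from the same formula for $\beta$. Since $\nabla^\beta du-\nabla^\alpha du = -du\circ\Gamma_{\alpha\beta}$, we get
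 \begin{equation} \label{key}
  (B_\beta-B_\alpha)(\xi,\eta) = \tfrac12\,\eta(\xi)^{k-2}\cdot \eta\Big(\big(\iota A_{\alpha\beta} - (k-1)\Gamma_{\alpha\beta}\otimes\id_E\big)(\xi,\xi)\Big).
 \end{equation}

Multiplication by $\eta(\xi)^{k-2}$ is an injective $\mathrm{GL}_n(\KC)$--equivariant map from the polynomials of bidegree $(2,1)$ on $\KC^n\times(\KC^n)^*$ to those of bidegree $(k,k-1)$. By complete reducibility it has an equivariant left inverse, which defines a global bundle map $q: S^k\Omega_X^1\otimes S^{k-1}T_X\to S^2\Omega_X^1\otimes T_X$. Applying $q$ to (\ref{key}) shows that $\iota A_{\alpha\beta} - (k-1)\Gamma_{\alpha\beta}\otimes\id_E$ is the coboundary $2qB_\beta-2qB_\alpha$.
\end{proof}

\begin{corollary} \label{proj}
Under the same hypothesis $X$ has a holomorphic projective connection, and for $E$ of rank $r$
 \begin{equation} \label{chern}
  a(E) = \tfrac{k-1}{n+1}\,c_1(T_X)\otimes\id_E, \qquad c_1(E) = \tfrac{r(k-1)}{n+1}\,c_1(T_X).
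 \end{equation}
\end{corollary}

\begin{proof}
The trace over $E$ of the identity in Theorem~\ref{classes} reads $r(k-1)\,a(T_X) = \iota\,c_1(E)$, so there is a projective connection by \ref{pc}. Applying $\dv$ to the same identity gives the first formula, and the second is its trace.
\end{proof}


\section{Classification}

We treat manifolds with a rational curve first, and then K\"ahler--Einstein manifolds.

\begin{proposition} \label{rat}
Suppose that the $k$--th jet sequence of $E$ splits, $k>1$, and that there is a rational curve $f:\PN{1}\to X$. Then $X\simeq\PN{n}$ and $E\simeq\O_{\PN{n}}(k-1)^{\oplus r}$.
\end{proposition}

\begin{proof}
If $n=1$, then $X\simeq\PN{1}$ and only step 4.) is needed. Let $n\ge2$.

\vspace{0.2cm}

\noindent 1.) {\em Degrees.} Write $f^*T_X = \bigoplus_{i=1}^n\O(b_i)$ and $f^*E = \bigoplus_{j=1}^r\O(e_j)$, and define $d$ by $\sum b_i = (n+1)d$. By (\ref{chern}) the mean of the $e_j$ is $(k-1)d$. The bundle $f^*J_{k-1}(E)$ has a holomorphic connection, so it is trivial. Its subbundle $f^*(S^{k-1}\Omega_X^1\otimes E)$ contains $\O(e_j-(k-1)b_i)$, whence $e_j\le(k-1)b_i$ for all $i,j$. Averaging over $j$ gives $b_i\ge d$. As the $n$ numbers $b_i-d$ add up to $d$, we obtain
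 \[d\le b_i\le 2d \quad\mbox{ for all } i.\]
Since $df:\O(2)\to f^*T_X$ is nonzero, some $b_i$ is at least $2$. Hence $d\ge1$.

\vspace{0.2cm}

\noindent 2.) {\em $X$ has a projective structure.} Let $F$ be $(\Omega_X^1)^{\otimes3}\otimes T_X$ or $(\Omega_X^1)^{\otimes3}$. By 1.) the summands of $f^*F$ have degree at most $-3d+2d<0$, and $f^*\Omega^1_X$ is negative as well. Suppose that $F$ has a nonzero section, and let $m\ge0$ be its least order of vanishing at a point of $f(\PN{1})$. Its $m$--jet then pulls back to a nonzero section of the negative bundle $f^*(S^m\Omega_X^1\otimes F)$, which is impossible. So $H^0(X,F)=0$, and Theorem~\ref{weyl} applies to the projective connection of Corollary~\ref{proj}.

\vspace{0.2cm}

\noindent 3.) {\em $X\simeq\PN{n}$.} Let $Y$ be the universal cover of $X$, with the lifted K\"ahler form $\omega$ and a developing map $\delta:Y\to\PN{n}$. Lift $f$ to $Y$ and put $y_0=f(0)$. Let $\mathcal H$ be the set of holomorphic maps $h:\PN{1}\to Y$ with
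 \[h(0)=y_0, \qquad \int_{\PN{1}}h^*\omega = \int_{\PN{1}}f^*\omega,\]
and let $Z\subset Y$ be the closure of the union of their images.

{\em The set $Z$ is compact.} Recall Lelong's inequality: a closed analytic curve through the center of a Euclidean ball of radius $\varrho$ has area at least $\pi\varrho^2$ (\cite[Ch.~3, \S2]{GH}). Since $X$ is compact, it yields $\varepsilon>0$ such that every compact curve in $Y$ has area at least $\varepsilon$ in the open metric ball of radius $1$ around each of its points. A connected curve through $y_0$ which reaches distance $2N$ has points at distance $0,2,\dots,2N$ from $y_0$, so its area is at least $(N+1)\varepsilon$. Thus $Z$ is bounded, and it is compact because $Y$ is complete.

{\em The set $Z$ is all of $Y$.} Take a holomorphic vector field on $\PN{n}$ vanishing at $p=\delta(y_0)$, and pull it back to $Y$ by the local biholomorphism $\delta$. For small real $t$ its flow $\Phi_t$ is defined and holomorphic near $Z$, and it fixes $y_0$. If $h\in\mathcal H$, then $\Phi_t\circ h$ is homotopic to $h$, so $\Phi_t\circ h\in\mathcal H$ because $d\omega=0$. Hence $\Phi_t(Z)\subset Z$.

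These vector fields span the tangent space at every point $y$ of $U = Y\setminus\delta^{-1}(p)$: use the linear vector fields in an affine chart with origin $p$ that contains $\delta(y)$. For $y\in Z\cap U$ choose $2n$ of them which form a real basis at $y$. Then $(t_1,\dots,t_{2n})\mapsto\Phi^1_{t_1}\circ\dots\circ\Phi^{2n}_{t_{2n}}(y)$ is a local diffeomorphism at $0\in\KR^{2n}$ with values in $Z$. So $Z\cap U$ is open and closed in $U$. The fiber $\delta^{-1}(p)$ is closed and discrete, so $U$ is connected and dense and meets $f(\PN{1})$. Therefore $Z\supset U$, and $Z=Y$.

Now $Y$ is compact, so $\delta$ is a covering of $\PN{n}$, hence an isomorphism. Every automorphism of $\PN{n}$ has a fixed point, so the deck group is trivial and $X\simeq\PN{n}$.

\vspace{0.2cm}

\noindent 4.) {\em The bundle.} By (\ref{chern}), $E' = E\otimes\O_{\PN{n}}(1-k)$ has $a(E')=0$. So $E'$ has a holomorphic connection and is trivial on lines. The curvature is a section of $\Omega^2_{\PN{n}}\otimes\End(E')$, which is negative on every line. Hence the connection is flat, and $E'$ is trivial since $\PN{n}$ is simply connected.
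\end{proof}

\begin{proposition} \label{KE}
Suppose that $X$ has a holomorphic projective connection and a K\"ahler metric $g$ with $\mathrm{Ric}(g)=\lambda g$, $\lambda\in\KR$. Then $g$ has constant holomorphic sectional curvature, of the same sign as $\lambda$.
\end{proposition}

\begin{proof}
Let $(\nabla^\alpha)$ be the projective connection. Let $\nabla$ be the $(1,0)$--part of the Levi--Civita connection, with Christoffel symbols $G^l_{ij}=G^l_{ji}$. View its curvature $R^l_{ij\bar m} = -\partial_{\bar m}G^l_{ij}$ as a $(0,1)$--form $R$ with values in $S^2\Omega_X^1\otimes T_X$. The projection $\psi\mapsto\psi^\circ = \psi-\frac{1}{n+1}\iota\dv\psi$ kills the image of $\iota$. So the tensors $(\nabla^\alpha-\nabla)^\circ$ glue to a smooth global section $\varphi$ of $S^2\Omega_X^1\otimes T_X$. As the $\nabla^\alpha$ are holomorphic, $\bar\partial\varphi = R^\circ$. Since $\dv R$ is the Ricci tensor,
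 \[(R^\circ)^l_{ij\bar m} = R^l_{ij\bar m} - \tfrac{\lambda}{n+1}\big(g_{i\bar m}\delta^l_j + g_{j\bar m}\delta^l_i\big).\]
The last term is parallel, so the second Bianchi identity gives
 \[-(\bar\partial^*R^\circ)^l_{ij} = g^{a\bar m}\nabla_aR^l_{ij\bar m} = g^{a\bar m}\nabla_iR^l_{aj\bar m} = \nabla_i(\lambda\delta^l_j) = 0.\]
Hence $\|R^\circ\|^2_{L^2} = \langle\varphi,\bar\partial^*R^\circ\rangle_{L^2} = 0$. The equation $R^\circ=0$ is the assertion.
\end{proof}

\begin{proof2}{the Theorem}
Theorem~\ref{classes} and Corollary~\ref{proj} provide the two connections. By (\ref{chern}), $c_1(K_X)$ is a positive multiple of $c_1(\det E^*)$. In case 1 there is therefore a rational curve, by hypothesis or by Theorem~\ref{mori}, and Proposition~\ref{rat} applies. In cases 2 and 3, Theorem~\ref{yau} and Proposition~\ref{KE} give a K\"ahler metric of constant holomorphic sectional curvature, zero and negative respectively. The universal cover is then holomorphically isometric to Euclidean $\KC^n$, respectively to the ball with a multiple of its Bergman metric (\cite[Ch.~IX, \S7]{KN}). This settles case 3. In case 2 the translations in the deck group form a lattice of finite index by Bieberbach's theorem, so a torus covers $X$. Finally $a(E)=0$ in this case by (\ref{chern}), so $E$ has a holomorphic connection.
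\end{proof2}


\end{document}
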